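\documentclass[notitlepage,10pt]{article}
\usepackage{amssymb,amsmath,amscd,fullpage}

\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}[remark]{Lemma}
\newtheorem{theorem}[remark]{THEOREM}
\newtheorem{proposition}[remark]{PROPOSITION}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\Kb}{\overline K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title{\bf An Arithmetic Obstruction to Desingularisation in Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smoothness of the scheme of limits of rank 4 Azumaya algebras yields a
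desingularisation, smooth over $\Z$, of the scheme of invariants of several
$2\times2$ matrices. We prove that no construction whatever can do this in
higher rank: for $n\geq3$, the scheme of invariants of three or more
$n\times n$ matrices has no desingularisation smooth over $\Z$. The reason is
that the Galois action on the algebraic cycles of every desingularisation
detects the $n$-th roots of unity. Likewise, apart from two cases in genus two
which remain open, every desingularisation of the moduli space of semistable
bundles of rank $r$ and degree $d$ on a curve of genus at least two has bad
reduction wherever the $\gcd(r,d)$-th roots of unity ramify. With fixed
determinant and genus at least five, the same holds wherever the
$\gcd(r,d)$-torsion of the Jacobian ramifies, and this is an obstruction already
in rank two. The proof turns the ramification of a Brauer class into a class in
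$K$-theory, and tests that class on a toric variety.
\end{abstract}

\tableofcontents

\section{\label{sec1}Overview of the Main Results}

\begin{theorem}\label{main}
Let $R$ be a discrete valuation ring whose fraction field $K$ has characteristic
zero.
\begin{description}
\item[(a)] For $n,e\geq2$ let
$\sZ_{n,e}=\mathrm{Spec}\,\Z[\mathrm{Mat}_n^{\,e}]^{\mathrm{GL}_n}$ be the
scheme of invariants of $e$ matrices of size $n$. Assume
$(n,e)\neq(3,2),(4,2)$. If some smooth $R$-scheme has a proper $R$-morphism to
$\sZ_{n,e}\otimes R$ which is birational on generic fibres, then $K(\mu_n)/K$ is
unramified at $R$.
\item[(b)] Let $C$ be a smooth projective geometrically connected curve of genus
$g\geq2$ over $K$, let $U_C(r,d)$ be the moduli space of semistable bundles of
rank $r$ and degree $d$ on $C$, and put $h=\gcd(r,d)$. Assume
$(g,r,h)\neq(2,3,3),(2,4,4)$. If some desingularisation of $U_C(r,d)$ is the
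generic fibre of a smooth proper $R$-scheme, then $K(\mu_h)/K$ is unramified at
$R$.
\item[(c)] Let $SU_C(r,L)\subset U_C(r,d)$ be the locus of bundles with a given
determinant $L\in\mathrm{Pic}(C)$, and let $J$ be the Jacobian of $C$. Assume
$g\geq5$ or $r>h$. If some desingularisation of $SU_C(r,L)$ is the generic fibre
of a smooth proper $R$-scheme, then $K(J[h])/K$ is unramified at $R$.
\end{description}
\end{theorem}

A desingularisation of a variety means here any proper birational morphism to it
from a smooth variety.

Seshadri \cite{Seshadri} desingularised the moduli space of rank two bundles of
even degree by means of the variety of specialisations of the $2\times2$ matrix
algebra, and Nori treated $\sZ_{2,e}$ in an appendix to the same paper. Venkata
Balaji \cite{TEVB1} proved that the scheme of specialisations is smooth over any
base, characteristic two included, so that Nori's model is smooth over $\Z$. In
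\cite{TEVB2} he classified these specialisations by ternary quadratic forms.
The constructions make sense in every rank, but they give singular schemes from
rank three onwards; see \cite{LR} and the account in \cite{VB}. This leaves open
whether a different construction could have the same good behaviour under
specialisation. In characteristic zero, desingularisations are supplied by
Hironaka's theorem, or by resolving the finite quotient singularities of
Kirwan's model \cite{Kirwan}. Theorem \ref{main} applies to all of them.

\begin{remark}\rm
The field $\Q(\mu_n)$ is unramified at every prime only for $n\leq2$. Hence,
{\em for $e\geq3$, the scheme $\sZ_{n,e}$ has a desingularisation smooth over
$\Z$ if and only if $n\leq2$.}

Part (c) is restrictive even in rank two. Suppose that $2$ is a uniformiser of
$R$, and that $C$ has genus at least five and good non-ordinary reduction. Then
$J[2]$ is ramified: otherwise its finite flat model over the strict
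henselisation would be an iterated extension of group schemes of order two, each
\'etale or multiplicative by the Oort--Tate classification. So no
desingularisation of $SU_C(2,\cO_C)$ has good reduction.

We do not decide the cases excluded in the theorem, and we do not know whether
its necessary conditions are sufficient (for curves with good reduction, in (b)
and (c)).
\end{remark}

Theorem \ref{main} comes from a statement in characteristic zero. From now on
$K$ is a subfield of $\C$, with algebraic closure $\Kb\subset\C$ and Galois
group $\Gamma$, and $\ell$ is a fixed prime. Let $\pi:Y\to M$ be a
desingularisation over $K$ and let $m\in M(\Kb)$. We call $\sigma\in\Gamma$
{\em neutral at $m$} if $\sigma c-c$ restricts to zero on $\pi^{-1}(m)$ for
every $i$ and every algebraic cycle class $c\in H^{2i}(Y_{\Kb},\Q_\ell(i))$.

The varieties $M$ that we consider are good quotients $X\git G$, where
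$G=\PGL_N$ acts on a smooth geometrically irreducible $K$-variety $X$. We assume
that the largest open set $M^s$ over which $X\to M$ is a $G$-torsor is nonempty.
A point $m\in M(\Kb)$ is {\em of type $(h,e)$} if the closed orbit above it
contains a point $z$ with stabiliser $\PGL_h\otimes1\subset\PGL_N$, at which the
normal space to the orbit is the sum of $\mathfrak{sl}_h^{\oplus e}$ and a
trivial representation. The origin of $\sZ_{n,e}$ is of type $(n,e)$. In
$U_C(r,d)$ and $SU_C(r,L)$, the points $S^{\oplus h}$ with $S$ stable are of
type $(h,e)$, where $e=(r/h)^2(g-1)+1$.

\begin{theorem}\label{galois}
Let $\pi:Y\to M$ be any desingularisation over $K$, and let $\sigma\in\Gamma$.
\begin{description}
\item[(a)] If $\sigma$ is neutral at a point of type $(h,e)$ with $e\geq5$, then
$\sigma$ fixes $\mu_h$.
\item[(b)] If $M$ is $\sZ_{n,e}\otimes K$ or $U_C(r,d)$, the same holds at the
points listed above whenever $e\geq2$ and $(h,e)\neq(3,2),(4,2)$.
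\item[(c)] If $M=SU_C(r,L)$, $e\geq5$, and $\sigma$ is neutral at all the points
$S^{\oplus h}$, then $\sigma$ fixes $J[h]$.
\end{description}
\end{theorem}

The proof uses the following criterion. Let $m$ be of type $(h,e)$, let
$q=p^k>1$ be a prime power dividing $h$, and let
$$E=(\Z/q)^2\subset\PGL_q\otimes1\subset\PGL_h$$
be generated by the matrix $\mathrm{diag}(e^{2\pi ij/q})_{j}$ and the cyclic
shift. In \S\ref{sec2} we say when an open set $M'\subset M$ is {\em large} for
$(m,q)$. For such an $M'$ we attach to each class $x$ of degree three on
$\pi^{-1}(M')$ a {\em value} $x(m)\in H^3(BE,\Z)\cong\Z/q$.

\begin{theorem}\label{criterion}
Let $M'$ be large for $(m,q)$ and put $U=\pi^{-1}(M')$. Let $x\in H^3(U,\Z)$ be
a class whose boundary in $H^4(Y,U;\Z)$ is torsion, and regard $x$ as an element
of the $\Gamma$-module $H^3(U_{\Kb},\Zh(2))$. If $\sigma$ is neutral at $m$,
then $(\sigma x)(m)=x(m)$.
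\end{theorem}

The roots of unity enter through a mismatch of twists. A Brauer class defined
over $K$ gives an invariant element of $H^3(U_{\Kb},\Zh(1))$, whereas its
boundary is a cycle of codimension two, so that the criterion involves $\Zh(2)$.

The topological ingredient is the next result. For
$\theta\in K^{-1}(A)=\widetilde K^0(\Sigma A_+)$, let
$\iota(\theta)\in H^3(A,\Z)$ be the desuspension of $c_2(\theta)$.

\begin{proposition}\label{lens}
If $E$ acts freely on a $2(q+q/p)$-connected manifold $B'$, then
$\iota(\theta)=0$ for every $\theta\in K^{-1}(B'/E)$.
\end{proposition}

Finally, let $\alpha\in\mathrm{Br}(M^s)$ be the class of the torsor $X\to M$
over $M^s$. To reach small values of $e$ we extend $\alpha$ beyond $M^s$. We
view a tuple of matrices as a module over a free algebra; in that case ``rank''
means dimension, ``stable'' means simple, and $r=h=n$.

\begin{proposition}\label{unramified}
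Let $M$ be $\sZ_{n,e}\otimes K$ or $U_C(r,d)$. Let $M^\circ\subset M$ be the
open set of objects having a stable Jordan--H\"older factor of rank greater than
$r/2$. Then $\pi^*\alpha$ extends to a Brauer class on $\pi^{-1}(M^\circ)$.
\end{proposition}

Several earlier ideas lie behind the argument. That torsion phenomena can force
cohomology to occur in every resolution is the theme of the geometric extensions
of Hone and Williamson \cite{HW}. Monodromy is a familiar obstruction to
simultaneous resolution of surface singularities; see \cite{Kountouridis} for
mixed characteristic. The passage from cycles to topological $K$-theory is due
to Atiyah and Hirzebruch \cite{AH}. For $q=p$, Proposition \ref{lens} reflects
the non-vanishing of the Milnor operation $Q_1$ on $H^3(BE,\Z)$, which also
underlies the torsion cycles on $B\PGL_n$ studied by Vistoli and by Gu
\cite{Gu}. For $q=4$ it should be compared with Chetard's computation of the
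graded character ring of $(\Z/4)^2$ in \cite{Chetard}.

The criterion is proved in \S\ref{sec3}. It is applied to the Brauer class in
\S\ref{sec4} and to the case of fixed determinant in \S\ref{sec5}. Theorem
\ref{main} is deduced in \S\ref{sec6}.

\section{\label{sec2}Notations and Preliminaries}

\paragraph{Cohomology and $K$-theory with Supports.}
Singular cohomology and topological $K$-theory of a variety are those of its
complex points. The roots of unity $e^{2\pi i/n}$ identify
$H^*(-,\Z)\otimes\Zh$ with \'etale cohomology over $\Kb$ with coefficients in
$\Zh(j)$, for each $j$; the Galois action depends on $j$. Boundary maps are
written $\partial$.

Let $Y$ be a smooth variety and $D=Y\setminus U$ a proper closed subset. Locally
free resolutions identify the Grothendieck group $G_0(D)$ of coherent sheaves on
$D$ with the $K$-group of $Y$ with supports in $D$. They give a homomorphism
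$G_0(D)\to K^0(Y,U)$ compatible with pullbacks, and hence Chern classes $c_i$
with values in $H^{2i}(Y,U;\Z)$. For a subvariety $Z\subset D$ of codimension
$j$ in $Y$ one has \cite{AH}
\begin{equation}\label{chern}
c_i(\cO_Z)=0\quad(0<i<j),\qquad c_j(\cO_Z)=(-1)^{j-1}(j-1)!\,\cl(Z).
\end{equation}
The group $H^2(Y,U;\Z)$ is free on the divisorial components of $D$. So an
element of $G_0(D)$ with $c_1=0$ is a combination of classes $[\cO_Z]$ with
$\mathrm{codim}\,Z\geq2$. On such elements $c_2$ is additive.

\paragraph{Slices.}
For $U_C(r,d)$ we take for $X$ the usual smooth open subset of a Quot scheme,
and for $SU_C(r,L)$ the fibre of its determinant morphism. The closed orbits are
those of polystable bundles. The normal space to the orbit of $S\otimes\C^h$ is
$\mathrm{Ext}^1(S,S)\otimes\mathrm{Mat}_h$ in the first case, and the kernel of
the trace to $H^1(C,\cO_C)$ in the second. This gives the types stated in
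\S\ref{sec1}.

Let $m$ be of type $(h,e)$, put $H=\PGL_h$, and let $V$ be the normal
representation at $z$. Luna's theorem \cite{Luna} gives a smooth connected
affine $H$-stable subvariety $\Sigma\subset X_\C$ through $z$ and an equivariant
map $(\Sigma,z)\to(V,0)$ with the following properties. The quotient
$\Sigma\git H$ is \'etale over both $V\git H$ and $M_\C$, and the pullbacks of
$V$ and $X_\C$ to it are $\Sigma$ and $G\times^H\Sigma$ respectively.

Let $M'\supset M^s$ be an open subset of $M$ defined over $K$, with inverse
image $\Sigma'\subset\Sigma$. We call $M'$ {\em large} for $(m,q)$ if $E$ acts
freely on $\Sigma'$ and
$$\mathrm{codim}(\Sigma\setminus\Sigma')>q+q/p .$$

\begin{lemma}\label{large}\
\begin{description}
\item[(1)] If $e\geq5$, then $M^s$ is large.
\item[(2)] In the situation of Theorem \ref{galois}(b), $M^\circ$ is large for
every prime power $q\geq3$ dividing $h$.
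\end{description}
\end{lemma}

\paragraph{Proof of Lemma \ref{large}.}
A tuple in $\mathfrak{sl}_h^{\oplus e}$ with composition factors of dimensions
$n_1,\dots,n_s$ preserves a flag of that type. Such tuples therefore have
codimension at least $(e-1)\sum_{i<j}n_in_j$. Note also that $q+q/p\leq3h/2$.

The points of $\Sigma$ above $M^s$ are those whose tuple is simple. The group
$E$ acts freely on them, and their complement has codimension at least
$(e-1)(h-1)\geq4(h-1)>3h/2$. This proves (1).

For (2), a tuple with composition factors of dimensions $n_i$ corresponds to an
object with stable factors of ranks $n_ir/h$. Indeed, one may pass to closed
orbits, where both sets of numbers are read off from the weight spaces of a
maximal torus of the common stabiliser. Outside $M^\circ$ all $n_i$ are at most
$h/2$, so
$$\textstyle\sum_{i<j}n_in_j=\frac12\bigl(h^2-\sum n_i^2\bigr)\geq h^2/4 .$$
The inequality $(e-1)h^2/4>q+q/p$ holds if $(e-1)h>6$. The remaining cases are
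$(h,e)=(5,2),(6,2),(3,3)$, where it reads $25/4>6$, $9>4$ and $9/2>4$. Finally,
an element of order $p$ in $E$ lifts to a matrix with $p$ eigenspaces of equal
dimension. An object that it fixes is a direct sum of $p$ objects of equal rank
and slope, so does not lie above $M^\circ$. Thus $E$ acts freely.
{\bf Q.E.D., Lemma \ref{large}.}

\paragraph{The Toric Test Space.}
Fix a large $M'$. Since $E$ is abelian, $V/E$ is an affine toric variety. Choose
a projective toric desingularisation $\widetilde V\to V/E$ which is an
isomorphism over the smooth locus. A general one-parameter subgroup of the torus
which contracts $V/E$ has finitely many fixed points on $\widetilde V$, and
every point has a limit. The Bia\l ynicki-Birula decomposition then shows that
$H^*(\widetilde V,\Z)$ is torsion-free and vanishes in odd degrees.

The map $\Sigma/E\to V/E$ is \'etale. Put
$$T=(\Sigma/E)\times_{V/E}\widetilde V,\qquad T'=\Sigma'/E .$$
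Then $T$ is a smooth variety dominating $M_\C$, and the inverse image of $M'$ in
$T$ is $T'$. Resolving the rational map $T\dashrightarrow Y_\C$ gives a
commutative diagram
$$\begin{CD}
W @>{f}>> Y_\C\\
@V{\rho}VV @VV{\pi}V\\
T @>>> M_\C
\end{CD}$$
with $W$ smooth and $\rho$ projective and birational. Put $U=\pi^{-1}(M')$ and
$W'=\rho^{-1}(T')=f^{-1}(U)$.

Let $B\subset\Sigma(\C)$ be a small neighbourhood of $z$ which maps
isomorphically onto an $E$-invariant ball about $0$ in $V$. Put
$B'=B\cap\Sigma'$, and let $\widetilde B\subset T$ be the inverse image of
$B/E$. Positive real homotheties lift to $\widetilde V$, so $\widetilde B$ is
homotopy equivalent to $\widetilde V$. Consequently
\begin{equation}\label{toric}
H^3(\widetilde B,\Z)=0,\qquad
\ch:K^0(\widetilde B)\to H^*(\widetilde B,\Q)\ \hbox{ is injective.}
\end{equation}

\paragraph{The Value of a Class.}
The complement in a ball of a closed analytic subset of codimension $c$ is
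$(2c-2)$-connected. So $B'$ is $2(q+q/p)$-connected, and in particular
$H^3(B'/E,\Z)=H^3(BE,\Z)\cong\Z/q$. For $x\in H^3(U,\Z)\otimes\Zh$ we define
$$x(m)=(\rho_*f^*x)|_{B'/E}\ \in H^3(BE,\Z),$$
where $\rho_*$ is the Gysin map of $W'\to T'$. Shrinking $B$ does not change
$x(m)$. If $M'=M^s$ and $x$ comes from an equivariant class in $H^3_G(X,\Z)$,
then $x(m)$ is the restriction of that class to the $E$-fixed point $z$. This is
because $\rho_*\rho^*$ is the identity and $B$ contracts equivariantly to $z$.

\section{\label{sec3}Proof of the Criterion: Proposition \ref{lens} \& Theorem
\ref{criterion}}

\paragraph{Proof of Prop.\ref{lens}.}
Let $X_a$ be the $2a$-skeleton of the infinite lens space $B\Z/q$. One has
$K^{-1}(X_a)=0$ and $K^0(X_a)=\Z[t]/((1+t)^q-1,\,t^{a+1})$; see
\cite[\S2.7]{Atiyah}. Dividing by $t$ identifies the reduced group with the
finite $p$-group
$$I_a=\Z[t]/(P,t^a),\qquad P=\frac{(1+t)^q-1}{t}.$$
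The restriction $I_a\to I_1=\Z/q$ takes the constant term.

\medskip\noindent{\em Claim. Suppose that $\beta\in I_a$ is killed by $p^s$ and
that its image in $I_1$ has order $p^u$. Then $s\geq2u$ if $a=q$, and
$s\geq2u-1$ if $a=q/p$.}

\medskip
We may assume $u\geq1$. Represent $\beta$ by a polynomial and write
$$p^s\beta\equiv QP\pmod{t^a},\qquad Q\in\Z[t].$$
Let $v$ be the $p$-adic valuation. Comparing constant terms gives
$w:=v(Q(0))=s-u$. Put $j=k-u+1$, and give a term $ct^i$ the weight
$v(c)+i/(p^j-p^{j-1})$. Among the terms of least weight in a nonzero polynomial,
call the one of highest degree the leading term. Both the degree of the leading
term and the valuation of its coefficient are additive in products.

The coefficient of $t^i$ in $P$ has valuation $k-v(i+1)$. So the leading term of
$P$ has degree $p^j-1$ and valuation $k-j=u-1$. The leading term of $Q$ has
weight at most $w$, hence valuation at most $w$ and degree at most
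$w(p^j-p^{j-1})$. The leading term of $QP$ thus has valuation at most
$w+u-1<s$, and so it must have degree at least $a$. It follows that
$w(p^j-p^{j-1})+p^j>a$, that is,
$$1+(w+1)(p-1)>a/p^{k-u}.$$
The right side is $p^u$ if $a=q$ and $p^{u-1}$ if $a=q/p$. Since
$p^i\geq1+i(p-1)$ for $i\geq0$, we get $w\geq u$ and $w\geq u-1$ respectively.
This proves the Claim.

\medskip
We deduce that the restriction map
\begin{equation}\label{tor}
\Tor(I_q,I_{q/p})\longrightarrow\Tor(I_1,I_1)
\end{equation}
is zero. Its source is generated by the images of the groups
$\Tor(\Z/p^s,\Z/p^s)$ under pairs of homomorphisms $\Z/p^s\to I_q$ and
$\Z/p^s\to I_{q/p}$, as one sees by decomposing into cyclic groups. For such a
pair, let the two images in $I_1$ have orders $p^u$ and $p^{u'}$. The Claim
gives $s\geq\max(2u,2u'-1)\geq u+u'$. The composite to $\Tor(I_1,I_1)$ factors
through the map
$$\Tor(\Z/p^s,\Z/p^{u'})\longrightarrow\Tor(\Z/p^u,\Z/p^{u'})$$
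induced by $\Z/p^s\twoheadrightarrow\Z/p^u$. Viewing both groups inside
$\Z/p^{u'}$, this map is multiplication by $p^{s-u}$, which is zero.

The K\"unneth theorem \cite[\S2.7]{Atiyah} gives natural isomorphisms
$K^{-1}(X_a\times X_b)\cong\Tor(I_a,I_b)$. So by (\ref{tor}), restriction from
$K^{-1}(X_q\times X_{q/p})$ to $K^{-1}(X_1\times X_1)$ is zero. The complex
$X_q\times X_{q/p}$ has dimension $2(q+q/p)$, so its inclusion in $BE$ lifts up
to homotopy to $B'/E$. Hence $\theta$, and with it $\iota(\theta)$, pulls back
to zero on $X_1\times X_1$. But
$$H^3(B'/E,\Z)=H^3(BE,\Z)\longrightarrow H^3(X_1\times X_1,\Z)$$
is an isomorphism, by the ordinary K\"unneth theorem.
{\bf Q.E.D., Prop.\ref{lens}.}

\paragraph{Proof of Theorem \ref{criterion}.}
Put $D=Y\setminus U$, $b=\dim Y$ and $y=\sigma x-x$.

\medskip\noindent{\em Step 1: the boundary of $x$ is algebraic.}
The group $H^4(Y,U;\Z)$ is the Borel--Moore homology group $H^{BM}_{2b-4}(D)$.
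Choose a smooth open subset $D_1\subset D_{\Kb}$, of pure dimension $b-1$ or
empty, whose complement has dimension at most $b-2$. The restriction of
$\partial x$ to $H^{BM}_{2b-4}(D_1)=H^2(D_1,\Z)$ is torsion. It is therefore the
first Chern class of the line bundle attached to a cyclic \'etale cover, which
is defined over $\Kb$. After shrinking $D_1$ this restriction vanishes. Then
$\partial x$ comes from $H^{BM}_{2b-4}(D\setminus D_1)$, which is generated by
fundamental classes. Thus
$$\partial x=\cl(\xi),\qquad\xi=\textstyle\sum n_iZ_i,$$
where the $Z_i\subset D_{\Kb}$ have codimension two in $Y_{\Kb}$.

\medskip\noindent{\em Step 2: a class in $K$-theory.}
Put $\kappa=\sum n_i[\cO_{Z_i}]$. As $D$ is defined over $K$, we may form
$$\eta=\sigma\kappa-\kappa\in G_0(D_{\Kb}).$$
The cycle class with values in $H^4_D(Y_{\Kb},\Zh(2))$ is $\Gamma$-equivariant.
So (\ref{chern}) gives
$$c_1(\eta)=0,\qquad c_2(\eta)=-\cl(\sigma\xi-\xi)=-\partial y .$$
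Now forget the supports. The components of $\ch(\kappa)$ are rational cycle
classes on $Y_{\Kb}$, and $\sigma$ is neutral at $m$. Hence
$\ch(\eta)\in H^*(Y,\Q)$ vanishes on $\pi^{-1}(m)$. Since $\pi$ is proper, it
vanishes on the inverse image of an analytic neighbourhood of $m$. We take $B$
so small that it maps into this neighbourhood.

\medskip\noindent{\em Step 3: transfer to the toric test space.}
Put $\eta_T=\rho_*f^*\eta\in G_0(T\setminus T')$. Since $c_1(f^*\eta)=0$, the
class $f^*\eta$ is a combination of classes $[\cO_Z]$ with
$Z\subset W\setminus W'$ of codimension at least two in $W$. Modulo sheaves
supported in codimension at least three, the pushforward of such a combination
is given by the pushforward of its codimension two cycle. Gysin maps commute
with boundary maps, so (\ref{chern}) yields
\begin{equation}\label{c2}
c_2(\eta_T)=\rho_*c_2(f^*\eta)=-\partial(\rho_*f^*y)
\quad\hbox{in }H^4(T,T';\Z)\otimes\Zh .
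\end{equation}
By Step 2, $\ch(f^*\eta)$ vanishes on $\rho^{-1}(\widetilde B)$. The
Grothendieck--Riemann--Roch formula
$$\ch(\eta_T)\,\mathrm{td}(T)=\rho_*\bigl(\ch(f^*\eta)\,\mathrm{td}(W)\bigr)$$
shows that $\ch(\eta_T)$ vanishes on $\widetilde B$. By (\ref{toric}), the image
of $\eta_T$ in $K^0(\widetilde B)$ is zero.

\medskip\noindent{\em Step 4: conclusion.}
We have $\widetilde B\cap T'=B'/E$. By Step 3 and the exact sequence of the
pair, the image of $\eta_T$ in $K^0(\widetilde B,B'/E)$ is $\partial\theta$ for
some $\theta\in K^{-1}(B'/E)$. In both $K$-theory and cohomology, $\partial$ is
pullback along the map from the mapping cone of $B'/E\to\widetilde B$ to the
suspension of $(B'/E)_+$. Therefore
$c_2(\partial\theta)=\pm\partial\,\iota(\theta)$, which is zero by
Prop.\ref{lens}. By (\ref{c2}), the class $y(m)$ has zero boundary in
$H^4(\widetilde B,B'/E;\Z)\otimes\Zh$. Since $H^3(\widetilde B,\Z)=0$, we
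conclude that $y(m)=0$.
{\bf Q.E.D., Theorem \ref{criterion}.}

\section{\label{sec4}Proof for the Roots of Unity: Proposition \ref{unramified}
\& Theorem \ref{galois}(a), (b)}

\paragraph{Proof of Prop.\ref{unramified}.}
By purity for the Brauer group in characteristic zero \cite{Grothendieck}, it
suffices to show that $\alpha$ has trivial residue at each point of codimension
one in $\pi^{-1}(M^\circ)$. Let $O$ be the completed local ring at such a point,
with fraction field $F$ and residue field $k_O$. Let $m_O\in M^\circ(k_O)$ be
the image of its closed point.

The tensor product of the universal object on $X$ with the dual of the standard
representation of $\mathrm{GL}_N$ descends to $M^s$. Its endomorphism algebra is
an Azumaya algebra of class $\pm\alpha$. Pull back to $F$ and apply a primitive
idempotent. We obtain an object $\cF$ over $F$ whose endomorphism algebra is a
central division algebra $\Delta$ of class $\pm\alpha_F$. If $\delta$ is the
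degree of $\Delta$, then $\cF$ is geometrically the sum of $\delta$ copies of
the generic stable object.

The object $\cF$ has a flat model $\cL_0$ over $O$ with semistable special
fibre. For bundles this is Langton's theorem \cite{Langton}. For matrices it
holds because the generic matrices generate a finite algebra over the ring of
invariants, and the invariants lie in $O$. Let $O_\Delta$ be the maximal order
of $\Delta$, and put $\cL=O_\Delta\cL_0\subset\cF$. This is again a flat model,
and it is a quotient of a finite sum of copies of $\cL_0$. In the case of
bundles, its special fibre is a quotient of a semistable bundle of the same
slope, and so is semistable. In either case, the separatedness of the moduli
space in rank $\delta r$ shows that the geometric stable factors of the special
fibre of $\cL$ are those of $m_O$, each repeated $\delta$ times.

Let $\epsilon$ be the order of the residue of $\alpha_F$, and let $\Pi$ be a
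uniformiser of $O_\Delta$. As $k_O$ has characteristic zero, the structure of
$\Delta$ is as follows \cite[\S5]{JW}. Its ramification index is $\epsilon$. The
division algebra $O_\Delta/\Pi O_\Delta$ has degree $\delta/\epsilon$ over its
centre, and that centre is a cyclic extension of $k_O$ of degree $\epsilon$.

The special fibre of $\cL$ therefore has a filtration with $\epsilon$ quotients,
all isomorphic to $\cL/\Pi\cL$. The latter has rank $\delta r/\epsilon$, and it
is semistable of the same slope, being the cokernel of an endomorphism of the
special fibre. Over the algebraic closure of $k_O$, the action of
$O_\Delta/\Pi O_\Delta$ decomposes it as
$$\cL_1^{\oplus\delta/\epsilon}\oplus\dots\oplus
\cL_\epsilon^{\oplus\delta/\epsilon}$$
with Galois conjugate $\cL_i$. Each $\cL_i$ thus has rank $r/\epsilon$, and
every stable factor of $m_O$ has rank at most $r/\epsilon$. Since
$m_O\in M^\circ$, this forces $\epsilon=1$.
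{\bf Q.E.D., Prop.\ref{unramified}.}

\paragraph{Proofs of (a) and (b), Theorem \ref{galois}.}
Let $\chi:\Gamma\to\Zh^*$ be the cyclotomic character. We must show that
$\chi(\sigma)\equiv1\pmod q$ for each prime power $q\geq3$ dividing $h$. Take
$M'=M^s$ in (a) and $M'=M^\circ$ in (b). By Lemma \ref{large}, $M'$ is large.
The class $\alpha$ gives a Brauer class on the $K$-variety $U=\pi^{-1}(M')$, by
Prop.\ref{unramified} in case (b).

Let $x\in H^3(U,\Z)$ be its topological class, which is torsion. Viewed in
$H^3(U_{\Kb},\Zh(1))$, the class $x$ is the image of $\alpha$ under the boundary
maps of the Kummer sequences, so it is fixed by $\Gamma$. Viewed in
$H^3(U_{\Kb},\Zh(2))$, it therefore satisfies $\sigma x=\chi(\sigma)x$. Theorem
\ref{criterion} gives
$$(\chi(\sigma)-1)\,x(m)=0 .$$

It remains to show that $x(m)$ has order $q$. Let $\alpha_E\in\mathrm{Br}(T')$
be the class of the $G$-torsor induced from the $E$-torsor $\Sigma'\to T'$. Over
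$M^s$ this $G$-torsor is the pullback of $X\to M$. So $f^*\alpha$ and
$\rho^*\alpha_E$ agree at the generic point of the smooth variety $W'$, and
hence on all of $W'$. It follows that $\rho_*f^*x$ is the topological class of
$\alpha_E$. Thus $x(m)\in H^3(BE,\Z)=H^2(E,\C^*)$ is the class of the projective
representation $E\to\PGL_q$. The commutator of lifts of the two generators of
$E$ is a primitive $q$-th root of unity, so this class has order $q$.
{\bf Q.E.D., (a) and (b) of Theorem \ref{galois}.}

\section{\label{sec5}Proof for Fixed Determinant: Theorem \ref{galois}(c)}

Here $M=SU_C(r,L)$, $M'=M^s$, and $q>1$ is any prime power dividing $h$. We
apply the criterion to classes which distinguish the different points
$S^{\oplus h}$. Let $\PU(r)$ act on $\SU(r)$ by conjugation. Since $\SU(r)$ is
$2$-connected, there is a unique class $\psi\in H^3_{\PU(r)}(\SU(r),\Z)$ which
vanishes at the fixed point $1$ and lifts the standard generator of
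$H^3(\SU(r),\Z)$. The following property of $\psi$ is familiar from the theory
of the basic gerbe; we include a proof.

\begin{lemma}\label{gerbe}
Let $E$ act on $\SU(r)$ through the second factor of $\C^r=\C^{r/q}\otimes\C^q$.
There is an isomorphism $\nu:\mu_q\to H^3(BE,\Z)$ such that the restriction of
$\psi$ to a fixed point $u\otimes1\in\SU(r)$ is $\nu(\det u)$.
\end{lemma}

\paragraph{Proof of Lemma \ref{gerbe}.}
Deform $u$, keeping its determinant, to $\mathrm{diag}(\det u,1,\dots,1)$. The
inclusion $\SU(q)\to\SU(r)$ of the first block is $E$-equivariant and respects
$\psi$, so we may assume $r=q$. Restriction identifies $H^3(B\PU(q),\Z)=\Z/q$
with $H^3(BE,\Z)$, by the last lines of \S\ref{sec4}. For $\zeta\in\mu_q$, let
$\nu(\zeta)$ be the restriction of $\psi$ to the central element $\zeta$.
Translation by $\zeta$ takes $\psi$ to $\psi+\nu(\zeta)$, so $\nu$ is a
homomorphism.

For $0\leq t\leq1$ and a line in $\C^q$, multiply that line by $e^{2\pi it}$,
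fix its orthogonal complement, and then rescale by $e^{-2\pi it/q}$. This
defines an equivariant map from the unreduced suspension of $\mathbb P^{q-1}$ to
$\SU(q)$. It is Bott's generating map, so it is an isomorphism on ordinary
$H^3$. It sends the poles to $1$ and $\zeta_0=e^{-2\pi i/q}$. If
$j\nu(\zeta_0)=0$, then the pullback of $j\psi$ vanishes at both poles, and by
Mayer--Vietoris it comes from $H^2_{\PU(q)}(\mathbb P^{q-1},\Z)$. The image of
this group in $H^2(\mathbb P^{q-1},\Z)$ is generated by $c_1(\cO(q))$, so $q$
divides $j$.
{\bf Q.E.D., Lemma \ref{gerbe}.}

\paragraph{Proof of (c), Theorem \ref{galois}.}
Let $\cF$ be the universal bundle on $X\times C$. Its determinant is the
external product of a line bundle on $X$ with $L$. For a loop $\gamma$ in $C$,
fix a unitary connection on $\gamma^*L$ with trivial holonomy. Choose a
$\mathrm U(N)$-invariant hermitian metric on $\cF$ and an invariant family of
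unitary connections along $\gamma$ inducing the fixed one on determinants. The
holonomy is an invariant section of the bundle of special unitary groups of
$\cF$ at the base point. Pulling back $\psi$ gives a class
$\psi_\gamma\in H^3_G(X,\Z)$. We do this for a basis of $H_1(C,\Z)$, restrict to
$M^s$, and extend linearly to
$$\gamma\in H_1(C,\Z)\otimes\Zh=\varprojlim J[n].$$

Modulo torsion, the slant product $c_2(\mathcal{E}nd\,\cF)/\gamma$ equals
$\pm2r\psi_\gamma$. Indeed, it is enough to check this in the one-dimensional
space $H^3_{\PU(r)}(\SU(r),\Q)$. There it holds because $c_2$ of the clutched
bundle on $\SU(r)\times S^1$ is a generator, and $c_2(\mathcal{E}nd)=2rc_2$ when
$c_1=0$. This has two consequences.
\begin{description}
\item[(1)] The algebraic class $c_2(\mathcal{E}nd\,\cF)$ on $U\times C$ extends
to $Y\times C$. So, for $\gamma\in H_1(C,\Z)$, the boundary of
$\pi^*\psi_\gamma$ is torsion, and Theorem \ref{criterion} applies to this
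class.
\item[(2)] The class $c_2(\mathcal{E}nd\,\cF)$ is Galois invariant. So in
$H^3(M^s_{\Kb},\Zh(2))$ we have $\sigma\psi_\gamma=\psi_{\sigma\gamma}+\tau$
with $\tau$ torsion.
\end{description}
By \cite{BBGN}, the Brauer group of $M^s_\C$ is generated by $\alpha$, except
possibly when $g=r=h=2$, which our hypothesis $e\geq5$ excludes. The Brauer
group surjects onto the torsion of $H^3(M^s,\Z)$. Hence $\tau$ is a multiple of
the topological class of $\alpha$. By \S\ref{sec4}, its value is the same at all
the points $S^{\oplus h}$.

Fix one such point $m=S^{\oplus h}$, and for $\lambda\in J[r]$ put
$m_\lambda=(S\otimes\lambda)^{\oplus h}$. Write $S^{\oplus h}=S'\otimes\C^q$. At
the corresponding $E$-fixed point of $X$, the holonomy along a basic loop is
$u\otimes1$. Here $\det u$ is the holonomy of the connection on $\det S'$ whose
$q$-th power is the fixed connection on $L$. Replacing $S$ by $S\otimes\lambda$
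tensors $\det S'$ with the flat line bundle $\lambda^{r/q}\in J[q]$. Lemma
\ref{gerbe} therefore gives, for all $\gamma$,
$$\psi_\gamma(m_\lambda)-\psi_\gamma(m)
=\nu\bigl(\langle\lambda^{r/q},\gamma\rangle\bigr),$$
where $\langle\ ,\ \rangle:J[q]\times H_1(C,\Z/q)\to\mu_q$ is the perfect
pairing given by holonomy.

Now let $\gamma\in H_1(C,\Z)$. By (1), (2) and Theorem \ref{criterion}, the
class $\psi_{\sigma\gamma-\gamma}+\tau$ has value zero at $m$ and at every
$m_\lambda$. Subtracting these values, we find
$\langle\lambda^{r/q},\sigma\gamma-\gamma\rangle=1$ for all $\lambda\in J[r]$.
As $\lambda^{r/q}$ runs through $J[q]$, this says that
$\sigma\gamma\equiv\gamma\pmod q$. So $\sigma$ fixes $J[q]$ for every prime
power $q$ dividing $h$.
{\bf Q.E.D., Theorem \ref{galois}.}

\section{\label{sec6}Proof of Bad Reduction: Theorem \ref{main}}

\paragraph{Reduction to a Subfield of $\C$.}
The ring $R$ is the filtered union of the discrete valuation rings $R\cap K_0$,
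where $K_0\subset K$ is finitely generated and contains a uniformiser. The data
in Theorem \ref{main} are of finite presentation, so they descend to one of
these rings, and the conclusion for that ring implies the conclusion for $R$.
Passing to its strict henselisation, we may assume that $R$ is countable and
strictly henselian. We embed $K$ in $\C$ and choose $\ell$ invertible in $R$.
Then $\Gamma$ is the inertia group, and it acts trivially on $\Q_\ell(1)$. By
Theorem \ref{galois}, it suffices to show that every $\sigma\in\Gamma$ is
neutral at the relevant points.

\paragraph{Proofs of (b) and (c), Theorem \ref{main}.}
By smooth and proper base change, $\Gamma$ acts trivially on the whole of
$H^*(Y_{\Kb},\Q_\ell)$. So every $\sigma$ is neutral at every point. The number
$e=(r/h)^2(g-1)+1$ equals $2$ only when $g=2$ and $r=h$, and it is at least $5$
when $g\geq5$ or $r>h$. Thus the numerical hypotheses of parts (b) and (c) of
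Theorem \ref{galois} are satisfied.

\paragraph{Proof of (a), Theorem \ref{main}.}
Let $\mathcal Y$ be the given smooth $R$-scheme, with generic fibre $Y$. Let
$\Phi\subset\mathcal Y$ be the inverse image of the section of
$\sZ_{n,e}\otimes R$ defined by the zero tuple. It is proper over $R$, and
$\Phi_{\Kb}$ is the fibre of $\pi$ over the origin. Write $\bar s$ for the
geometric closed point and $R\Psi$ for nearby cycles. There is a commutative
diagram of $\Gamma$-modules
$$\begin{CD}
H^*(Y_{\Kb},\Q_\ell) @>>> H^*(\mathcal Y_{\bar s},R\Psi_{\mathcal Y}\Q_\ell)\\
@VVV @VVV\\
H^*(\Phi_{\Kb},\Q_\ell) @>{\cong}>> H^*(\Phi_{\bar s},R\Psi_\Phi\Q_\ell).
\end{CD}$$
The lower arrow is an isomorphism because $\Phi$ is proper. Since $\mathcal Y$
is smooth, $R\Psi_{\mathcal Y}\Q_\ell=\Q_\ell$, and $\Gamma$ acts trivially on
the upper right group. Hence $\sigma c-c$ restricts to zero on $\Phi_{\Kb}$ for
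every class $c$. So every $\sigma$ is neutral at the origin, and Theorem
\ref{galois}(b) shows that it fixes $\mu_n$.
{\bf Q.E.D., Theorem \ref{main}.}

\end{document}
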